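\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\Funk}{Funk}
\DeclareMathOperator{\Hil}{Hil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

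\begin{document}

\title[The horofunction boundary beyond its Busemann points]
{The horofunction boundary of the Hilbert geometry beyond its Busemann points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all horofunctions of the Hilbert geometry on an arbitrary bounded
convex domain up to bounded error, and we say over which boundary points and
faces the non-Busemann ones occur. We construct an explicit continuous map from
the horofunction compactification onto the closed ball, which is a homeomorphism
exactly when all horofunctions are Busemann points. In general the
compactification is not a ball: from dimension three on, it can fail to be
contractible and can be infinite dimensional. We also determine the
finite-dimensional norms whose compactification is homeomorphic to the dual ball
with its face structure. This settles the general form of a question of Kapovich
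and Leeb.
\end{abstract}

\maketitle

\section{Introduction}

A proper metric space $(X,d)$ with basepoint $b$ can be compactified by
identifying each point $z$ with the function $d(\cdot,z)-d(b,z)$ and taking the
closure $\Xbar$ in the topology of locally uniform convergence. The idea goes
back to Gromov~\cite{Gr}. The functions that are added are the
\emph{horofunctions}, and they make up the boundary $X(\infty)$.
Rieffel~\cite{Ri} singled out those that are limits of almost-geodesics and named
them \emph{Busemann points}.

For the Hilbert geometry on a simplex, the horofunctions were computed by
Karlsson, Metz, and Noskov~\cite{KMN}. Walsh~\cite{W} found the Busemann points
for every bounded convex domain. He also showed that there are no other
horofunctions if and only if the extreme sets of the polar form a closed family.
Lemmens and Walsh~\cite{LW} then divided the Busemann points into parts using the
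detour metric. These results leave open what the remaining horofunctions are, and
what $\Xbar$ is as a topological space.

The second question has been studied mainly for normed spaces. Kapovich and
Leeb~\cite[Question~6.18]{KL} asked whether the compactification of a polyhedral
norm, with its natural stratification, is homeomorphic to the dual ball. Ji and
Schilling~\cite{JS} proved that it is, and further norms are treated in~\cite{Sc}.
Lemmens and Power~\cite{LP} obtained the same conclusion for spectral norms on
Euclidean Jordan algebras, and an analogous one for the Hilbert geometries of
symmetric cones. The case of a general norm is recorded as open in~\cite{CCL}.

In this paper we take up both questions for arbitrary domains. Let $D$ be a
bounded open convex subset of $\R^N$ containing the origin, which will be the
basepoint. Let $K:=\{y\mid\ip{x}{y}\le1\text{ for all }x\in D\}$ be its polar.
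For $x\in\cl D$ and $z\in D$, put
\[
\Funk(x,z):=\log\max_{y\in K}\frac{1-\ip{x}{y}}{1-\ip{z}{y}}.
\]
Hilbert's metric on $D$ is $\Hil(x,z):=\Funk(x,z)+\Funk(z,x)$, and from now on
$X$ denotes $(D,\Hil)$. For $z\in\cl D$, let $r_z:=\Funk(z,\cdot)-\Funk(z,0)$.

By a \emph{face} of a compact convex set we mean a non-empty extreme set. We
write $E(y)$ for the face of $K$ that has $y$ in its relative interior, and
$E'(z)$ for the corresponding face of $\cl D$. The \emph{$k$-skeleton} of $K$ is
the set of $y$ with $\dim E(y)\le k$. Let
\[
K^z:=\{y\in K\mid\ip{z}{y}=1\},\qquad
\cN:=\{(z,y)\in\partial D\times\partial K\mid\ip{z}{y}=1\}.
\]

It follows from~\cite{W} that each $h\in\Xbar$ splits canonically as $h=r_z+f$,
where $z\in\cl D$ and $f$ lies in the compactification of the Funk geometry. The
function $J:=e^f$ is convex, and we define
\begin{equation}\label{eq:theta}
\Theta(h):=(z,y),\qquad\text{where}\quad
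y:=\frac{-\int_D\nabla J(x)\,dx}{\int_D\big(J(x)-\ip{x}{\nabla J(x)}\big)\,dx}.
\end{equation}
Our first theorem extends the description in~\cite[Theorem~1.1]{W} from the
Busemann points to the whole boundary, at the price of a bounded error.

\begin{theorem}\label{thm:main}
For every $D$, the map $\Theta$ is continuous and sends $X(\infty)$ onto $\cN$.
Let $h$ and $h'$ be horofunctions with images $(z,y)$ and $(z',y')$.
\begin{enumerate}
\item[(i)] Each point of $\cN$ is the image of exactly one Busemann point.
\item[(ii)] The function $h-r_z-\log(1-\ip{\cdot}{y})$ is bounded on $D$. In
particular, every horofunction differs from a Busemann point by a bounded
function.
\item[(iii)] The function $h-h'$ is bounded if and only if $E'(z)=E'(z')$ and
$E(y)=E(y')$.
\end{enumerate}
\end{theorem}

So the horofunctions modulo bounded functions correspond to the pairs of faces of
$\cl D$ and $K$ on whose product $\ip{\cdot}{\cdot}$ equals $1$. When $h$ and $h'$
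are Busemann points, (iii) is the description of the parts in~\cite{LW}.

Next we localise the criterion of~\cite[Theorem~1.2]{W}.

\begin{theorem}\label{thm:local}
Let $z\in\partial D$ and let $E$ be a face of $K^z$. There is a non-Busemann
horofunction $h$ with $\Theta(h)\in\{z\}\times\ri E$ if and only if some point of
$\{z\}\times\ri E$ is a limit of points $(z_n,y_n)\in\cN$ with
$\dim E(y_n)<\dim E$.
\end{theorem}

This can happen only when $1\le\dim E\le N-2$, since the relative interior of a
face of dimension $N-1$ is open in $\partial K$.

\begin{theorem}\label{thm:ball}
For every $D$, the formula
\[
\Psi(h):=\frac{z+y}{\sqrt{4+|z-y|^2}},\qquad\text{where }(z,y)=\Theta(h),
\]
defines a continuous map from $\Xbar$ onto the closed Euclidean unit ball. It
takes $D$ homeomorphically onto the open ball, $X(\infty)$ onto the sphere, and
the set of Busemann points bijectively onto the sphere. The following are
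equivalent:
\begin{enumerate}
\item[(a)] $\Psi$ is a homeomorphism;
\item[(b)] every horofunction is a Busemann point;
\item[(c)] every skeleton of $K$ is closed.
\end{enumerate}
\end{theorem}

Thus $\Xbar$ is a closed ball for all polytopes, all plane domains, and all
domains with $C^1$ boundary. Bodies satisfying (c) are known as
\emph{stable}~\cite{Pa}.

The same methods apply to a normed space, where we allow the norm to be
asymmetric. Call two elements of its compactification \emph{equivalent} if their
difference is bounded. This is the stratification used in~\cite{LP,CCL}.

\begin{theorem}\label{thm:norm}
Let $K$ be the dual ball of a norm on $\R^N$. There is a homeomorphism from the
horofunction compactification onto $K$ taking each equivalence class onto the
relative interior of a face if and only if every skeleton of $K$ is closed.
\end{theorem}

One might still hope that the compactification is always homeomorphic to a ball
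by some other map. This is far from true. We write $\Sigma$ for the unreduced
suspension.

\begin{theorem}\label{thm:wild}
\begin{enumerate}
\item[(i)] Let $N\ge3$ and let $Y$ be a non-empty compact metrisable space. There
is a centrally symmetric $D\subset\R^N$ such that $\Xbar$ retracts onto a copy of
$\Sigma^2Y$ in $X(\infty)$. The compactification of the norm with unit ball
$\cl D$ also retracts onto a copy of $\Sigma^2Y$. If $Y$ has two points, so that
$\Sigma^2Y=S^2$, then $D$ may be taken semi-algebraic.
\item[(ii)] Let $Z\subset\R^n$ be non-empty, compact, connected, and locally
connected. There is $D\subset\R^{n+3}$ such that $\Xbar$ retracts onto a copy of
$Z$ in $X(\infty)$.
\end{enumerate}
\end{theorem}

So, in dimension three, $\Xbar$ need not be contractible, locally connected, or
finite dimensional. A finite polyhedron is a retract of some $\Xbar$ if and only
if it is connected.

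We do not give an exact formula for the non-Busemann horofunctions of a given
domain. Proposition~\ref{prop:realise} and Example~\ref{ex:all} explain why: they
are encoded by convex functions on faces of $K$, and on a face of dimension at
most $N-2$ every such function can occur. Nor do we claim that (c) is necessary
for $\Xbar$ to be abstractly homeomorphic to a ball.

The splitting of the metric and the passage to epigraphs on the polar are taken
from~\cite{W,Wn}. The average in~\eqref{eq:theta} plays the role of the moment
map of~\cite{JS}. It is modelled on the Steiner point~\cite{Sch} and on the
smoothing of a maximiser by random perturbation~\cite{HS}. We study it through a
convex potential, in the way that Vinberg~\cite{Vi} studies the $*$-map of a cone.

\section{Boundary of the Funk geometry}

We use standard convex analysis freely; see~\cite{Ro,RW}. Every face of a compact
convex set is reached from the whole set by a finite chain in which each term is
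an exposed face of the previous one~\cite[Lemma~3.2]{Wn}. Consequently, a
probability measure whose barycentre lies in a face is carried by that face.

\begin{lemma}\label{lem:faces}
Let $y,y'\in K$. Then $y'\in E(y)$ if and only if there is a constant $c$ such
that $1-\ip{x}{y'}\le c(1-\ip{x}{y})$ for all $x\in D$. One constant serves for
all $y'\in E(y)$. The same holds with the roles of $\cl D$ and $K$ exchanged.
\end{lemma}
\begin{proof}
We have $y'\in E(y)$ if and only if $y+\epsilon(y-y')\in K$ for some
$\epsilon>0$, and $\epsilon$ can be chosen uniformly on $E(y)$. This inclusion
says that $\epsilon(1-\ip{x}{y'})\le(1+\epsilon)(1-\ip{x}{y})$ for all $x\in D$.
\end{proof}

For a compact convex set $B$, let $\cC(B)$ be the set of lower-semicontinuous
convex functions $g\colon B\to[0,\infty]$ with minimum $0$. We give it the
epigraph topology. Thus $g_n\to g$ means that $\liminf g_n(y_n)\ge g(y)$ whenever
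$y_n\to y$, and that each $y$ has a \emph{recovery sequence} $y_n\to y$ with
$g_n(y_n)\to g(y)$. This is equivalent to pointwise convergence of the
Legendre--Fenchel transforms $g_n^*$, and it makes $\cC(B)$ compact and
metrisable.

We write $[\phi]:=\phi-\min\phi$, and we identify a vector $b$ with the function
$\ip{b}{\cdot}$. For $\lambda>0$, the map $g\mapsto[\lambda g-b]$ is continuous
on $\cC(B)$. The function $I_A$ equals $0$ on $A$ and $\infty$ elsewhere. For a
face $E$ of $K$, let $\cA_E$ consist of the $g\in\cC(K)$ that are finite and
affine on $E$ and infinite off $E$.

For $g\in\cC(K)$ and $x\in D$, define
\[
J_g(x):=\max_{y\in K}\frac{1-\ip{x}{y}}{1+g(y)},\qquad f_g:=\log J_g.
\]
The function $J_g$ is positive and convex, and $J_g(0)=1$. The two conditions
defining epigraph convergence show that $J_g(x)$ is continuous in $g$. The map
$g\mapsto f_g$ is not injective; see Example~\ref{ex:noninj}.

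Let $\sigma$ be the support function of $K$. For $p\in\R^N$, put
\[
\zeta(p):=\frac{p}{1+\sigma(p)},\qquad g^p:=[-p]=\sigma(p)-\ip{p}{\cdot}\in\cC(K).
\]
The map $\zeta$ is a homeomorphism from $\R^N$ to $D$, and
\begin{equation}\label{eq:zeta}
1-\ip{\zeta(p)}{y}=\frac{1+g^p(y)}{1+\sigma(p)},\qquad\text{for all $y\in K$.}
\end{equation}
Hence $\Funk(\cdot,\zeta(p))-\Funk(0,\zeta(p))=f_{g^p}$. Let $\cG$ be the closure
of $\{(\zeta(p),g^p)\mid p\in\R^N\}$ in $\cl D\times\cC(K)$, and let
$\cG_z:=\{g\mid(z,g)\in\cG\}$. A sequence $\zeta(p_n)$ converges to
$z\in\partial D$ if and only if $\sigma(p_n)\to\infty$ and $p_n/\sigma(p_n)\to z$.

\begin{lemma}\label{lem:invariance}
Let $z\in\partial D$ and $g\in\cG_z$. Then $\dom g\subset K^z$. For all
$\lambda>0$ and $b\in\R^N$, the set $\cG_z$ contains $[\lambda g-b]$ and
$I_{\argmin(g-b)}$. If it contains $I_A$, then it contains $I_{A'}$ for each face
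$A'$ of $A$. It contains $\cA_E$ for each face $E$ of $K^z$.
\end{lemma}
\begin{proof}
Let $(\zeta(p_n),g^{p_n})\to(z,g)$. Applying~\eqref{eq:zeta} along a recovery
sequence gives $\dom g\subset K^z$. Replacing $p_n$ by $\lambda p_n+b$ gives
$[\lambda g-b]\in\cG_z$. The set $\cG_z$ is closed, and $[\lambda(g-b)]$ tends to
$I_{\argmin(g-b)}$ as $\lambda\to\infty$. Taking $g=I_A$, we obtain the exposed
faces of $A$, and by iteration all its faces. Finally, the choice $p_n=nz$ gives
$I_{K^z}\in\cG_z$, and the last assertion follows from the others.
\end{proof}

Let $g\in\cC(K)$. Suppose that $y$ attains the maximum defining $J_g(x)$, and put
$s:=1/(1+g(y))\in(0,1]$. Then $s(1-\ip{\cdot}{y})$ is an affine minorant of $J_g$
touching it at $x$. So, wherever $J_g$ is differentiable, the maximiser $y=y(x)$
is unique, and with $s=s(x)$ we have
\[
s(x)y(x)=-\nabla J_g(x),\qquad s(x)=J_g(x)-\ip{x}{\nabla J_g(x)}.
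\]
We define
\[
m(g):=\frac{\int_Ds(x)y(x)\,dx}{\int_Ds(x)\,dx}\in K.
\]
This is the point $y$ in~\eqref{eq:theta}, and it depends only on $f_g$. If convex
functions converge pointwise, then their gradients converge almost
everywhere~\cite[Theorem~24.5]{Ro}. The gradients here are uniformly bounded, so
$m$ is continuous on $\cC(K)$.

\begin{lemma}\label{lem:bounded}
Let $g\in\cC(K)$ and $y:=m(g)$. Then $f_g-\log(1-\ip{\cdot}{y})$ is bounded on
$D$, and $y\in\dom g\subset E(y)$.
\end{lemma}
\begin{proof}
The point $y$ is the barycentre of a probability measure, so $y(x)\in E(y)$ for
almost all $x$. By Lemma~\ref{lem:faces},
\[
J_g(x)\le1-\ip{x}{y(x)}\le c(1-\ip{x}{y})
\]
for almost all $x$. By continuity, $J_g\le c(1-\ip{\cdot}{y})$ everywhere. In the
other direction, we integrate $s(x')(1-\ip{x}{y(x')})\le J_g(x)$ over $x'$ and get
$(1-\ip{x}{y})\int_Ds\le|D|\,J_g(x)$.

If $y'\in\dom g$, then $1-\ip{\cdot}{y'}\le(1+g(y'))J_g$, and so $y'\in E(y)$ by
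Lemma~\ref{lem:faces}. Since $s(x)g(y(x))\le1$, Jensen's inequality gives
$g(y)<\infty$.
\end{proof}

In particular, $m$ maps $\cA_E$ into $\ri E$. To see that it does so bijectively,
we pass to cones in $\R^{N+1}$. Write $\hat x:=(1,x)$ and $\check y:=(1,-y)$, so
that $\ip{\hat x}{\check y}=1-\ip{x}{y}$. The open cone
$C:=\{\lambda\hat x\mid\lambda>0,\ x\in D\}$ has dual
$C^*=\{\lambda\check y\mid\lambda\ge0,\ y\in K\}$.

Fix a face $E$ of $K$, possibly $K$ itself. Let $U$ be the span of
$\{\check y\mid y\in E\}$, let $P$ be the orthogonal projection onto $U$, and set
\[
\delta(q):=\min_{y\in E}\ip{q}{\check y},\qquad T:=\{q\in U\mid\delta(q)>0\}.
\]
The open convex cone $P(C)\subset U$ has dual $C^*\cap U$ in $U$. This is the cone
over $E$, because $K\cap\aff E=E$. Therefore
\begin{equation}\label{eq:proj}
P(C)=T.
\end{equation}
For $q\in T$, define $g_q\in\cA_E$ by $1+g_q(y)=\ip{q}{\check y}/\delta(q)$ on
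$E$. This identifies the rays of $T$ with $\cA_E$. Put
\[
M(v,q):=\max_{y\in E}\frac{\ip{v}{\check y}}{\ip{q}{\check y}},\qquad
\Phi(q):=\frac1{|D|}\int_D\log M(\hat x,q)\,dx .
\]
Note that $J_{g_q}(x)=\delta(q)M(\hat x,q)$.

\begin{lemma}\label{lem:potential}
The function $\Phi$ is differentiable and strictly convex on $T$, and
$\Phi+\log\delta$ is bounded. Moreover,
\begin{equation}\label{eq:gradient}
-\nabla\Phi(q)=\frac{\check y}{\ip{q}{\check y}},\qquad\text{where $y=m(g_q)$.}
\end{equation}
\end{lemma}
\begin{proof}
The value $J_{g_q}(x)$ lies between $1-\sigma(x)$ and a constant independent of
$q$, and $\log(1-\sigma)$ is integrable on $D$. So $\Phi+\log\delta$ is bounded.

Each function $\log M(\hat x,\cdot)$ is a maximum of convex functions, and is
locally Lipschitz uniformly in $x$. Fix $q$. For almost all $x$ the maximiser
$y(x)$ is unique, and then $\log M(\hat x,\cdot)$ is differentiable at $q$ with
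gradient
\[
-\frac{\check y(x)}{\ip{q}{\check y(x)}}=-\frac{s(x)\check y(x)}{\delta(q)}.
\]
By dominated convergence, $\Phi$ is differentiable at $q$. The vector
$-\nabla\Phi(q)$ is a positive multiple of $\check y$, and its inner product with
$q$ is $1$. This proves~\eqref{eq:gradient}.

Suppose that $\Phi$ is affine on a segment $[q-v,q+v]\subset T$ with $v\ne0$. Then
$\log M(\hat x,\cdot)$ is affine on this segment for almost all $x$, and hence for
all $x$. Let $y$ attain the maximum defining $M(\hat x,q)$. The convex function
$\log\ip{\hat x}{\check y}-\log\ip{\cdot}{\check y}$ lies below
$\log M(\hat x,\cdot)$ and touches it at the midpoint $q$. It is therefore affine
on the segment, and so $\ip{v}{\check y}=0$.

Changing the sign of $v$ if necessary, we may assume that $\ip{v}{\check y'}>0$
for some $y'\in E$. By~\eqref{eq:proj}, there is $x\in D$ such that $P\hat x$ is a
positive multiple of $q+v$. For this $x$, a maximiser $y$ maximises
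$1+\ip{v}{\check y}/\ip{q}{\check y}$, and so $\ip{v}{\check y}>0$. This is a
contradiction.
\end{proof}

\begin{proposition}\label{prop:bijection}
For each face $E$ of $K$, the map $m$ is a bijection from $\cA_E$ to $\ri E$.
\end{proposition}
\begin{proof}
Let $y\in\ri E$. By~\eqref{eq:gradient}, the rays with $m(g_q)=y$ correspond to
the critical points of $q\mapsto\ip{q}{\check y}+\Phi(q)$ on $T$. There is $c>0$
with $\ip{q}{\check y}\ge c|q|$ on $T$, and $\Phi+\log\delta$ is bounded. So this
function tends to $\infty$ as $q$ leaves every compact subset of $T$. Being
strictly convex, it has exactly one critical point.
\end{proof}

The next two lemmas detect non-Busemann points.

\begin{lemma}\label{lem:key}
Let $z\in\partial D$ and $g\in\cG_z$. Let $B$ be a compact convex set that
contains $\dom g$ and whose relative interior meets $\dom g$. If $g$ is not finite
and affine on $B$, then there are $y\in\ri B$ and points $(z_n,y_n)\in\cN$
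converging to $(z,y)$ with $\dim E(y_n)<\dim B$.
\end{lemma}
\begin{proof}
Let $b$ be a subgradient of $g$ at a point of $\ri\dom g\subset\ri B$. The set
$A:=\argmin(g-b)$ meets $\ri B$ and is not equal to $B$. If $\dim A=\dim B$, then
$A$ has a relative boundary point in $\ri B$, and we replace $A$ by a proper face
containing that point. In either case, $A$ meets $\ri B$, we have
$k:=\dim A<\dim B$, and $I_A\in\cG_z$ by Lemma~\ref{lem:invariance}. Choose
$y\in\ri A\subset\ri B$.

Let $(\zeta(p_n),g^{p_n})\to(z,I_A)$, and let $\pi$ be the orthogonal projection
onto $\aff A$. Define non-negative convex functions on $\aff A$ by
\[
\phi_n(t):=\inf\{g^{p_n}(y')\mid y'\in K,\ \pi y'=t\}.
\]
Take recovery sequences at the vertices of a $k$-simplex in $A$ having $y$ in its
relative interior. They show that $\phi_n\to0$ uniformly on a neighbourhood of
$y$. Hence, for large $n$, the function $\phi_n$ has a subgradient $b_n$ at $y$,
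parallel to $A$, and $b_n\to0$.

Let $y_n$ be an extreme point of $K\cap\pi^{-1}(y)$ at which the affine function
$g^{p_n}$ attains its minimum $\phi_n(y)$ over that set. Since $\pi^{-1}(y)$ has
codimension $k$, we have $\dim E(y_n)\le k$. Since $g^{p_n}(y_n)\to0$, every limit
point of $(y_n)$ lies in $A\cap\pi^{-1}(y)=\{y\}$. The subgradient inequality says
that $y_n$ minimises $g^{p_n}-b_n$ on $K$, that is, it maximises
$\ip{p_n+b_n}{\cdot}$. So $z_n:=(p_n+b_n)/\sigma(p_n+b_n)$ satisfies
$(z_n,y_n)\in\cN$, and $z_n\to z$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $E$ be a face of $K$, and let $A\subset E$ be a compact convex set meeting
$\ri E$, with $\dim A<\dim E$. Then $m(I_A)\in\ri E$, and $f_{I_A}\ne f_g$ whenever
$g$ lies in $\cA_{E_1}$ for some face $E_1$ of $K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bounded}, $m(I_A)\in A\subset E(m(I_A))$, and so
$E(m(I_A))=E$. Suppose that $f_{I_A}=f_g$. Then $m(g)=m(I_A)$, so $E_1=E$ and
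$g=g_q$ for some $q\in T$. By homogeneity and~\eqref{eq:proj},
\[
\delta(q)M(v,q)=\max_{y\in A}\ip{v}{\check y},\qquad\text{for all $v\in T$.}
\]
Choose a small $w\in U$ with $\ip{w}{\check y}=0$ for all $y\in A$ and
$\ip{w}{\check y}>0$ for some $y\in E$. The right-hand side is the same at $v=q$
and at $v=q+w$. However, $M(q+w,q)>1=M(q,q)$.
\end{proof}

\section{Boundary of the Hilbert geometry}

We need two results of Walsh. The first is~\cite[Theorem~1.1]{W} written in dual
form, as in~\cite[Section~3.3]{Ws}. The second is~\cite[Theorem~1.3]{W}.
\begin{enumerate}
\item[(W1)] The Busemann points of $X$ are the functions $r_z+f_g$, where
$z\in\partial D$ and $g\in\cA_E$ for some face $E$ of $K^z$.
\item[(W2)] A sequence in $D$ that converges to a horofunction also converges in
$\R^N$ to a point of $\partial D$.
\end{enumerate}

\begin{lemma}\label{lem:quotient}
The map $(z,g)\mapsto r_z+f_g$ is a quotient map from $\cG$ onto $\Xbar$. The
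image of $(z,g)$ determines $z$ and $f_g$, and it is a horofunction if and only if
$z\in\partial D$. The map $\Theta\colon r_z+f_g\mapsto(z,m(g))$ is well defined
and continuous.
\end{lemma}
\begin{proof}
The map is continuous for pointwise convergence, and it sends $(\zeta(p),g^p)$ to
$\Hil(\cdot,\zeta(p))-\Hil(0,\zeta(p))$. Since $\cG$ is compact, it is a quotient
map onto $\Xbar$. As $D$ is embedded in $\Xbar$, the image of $(z,g)$ lies in $D$
exactly when $z$ does, and in that case it equals $z$.

If two pairs give the same horofunction, we interleave sequences converging to
them and apply (W2). This shows that they have the same $z$, and hence the same
$f_g$. So the continuous map $(z,g)\mapsto(z,m(g))$ descends to $\Xbar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $z\in\partial D$ and $g\in\cG_z$, then $m(g)\in\dom g\subset K^z$. So $\Theta$
maps $X(\infty)$ into $\cN$. For $(z,y)\in\cN$, the face $E(y)$ is contained in
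$K^z$, and (i) follows from (W1), Lemma~\ref{lem:invariance}, and
Proposition~\ref{prop:bijection}. Statement (ii) follows from
Lemma~\ref{lem:bounded} and (i).

By (ii), it suffices to prove (iii) for the functions
\[
u:=\Funk(z,\cdot)+\log(1-\ip{\cdot}{y}),\qquad
u':=\Funk(z',\cdot)+\log(1-\ip{\cdot}{y'}).
\]
If the faces agree, then $u-u'$ is bounded by Lemma~\ref{lem:faces}. Conversely,
suppose that $u-u'$ is bounded. For $x\in D$ and $\lambda\in(0,1/2]$, put
$x_\lambda:=(1-\lambda)z+\lambda x$. Then
\begin{align*}
\Funk(z,x_\lambda)&\le\log2, & 1-\ip{x_\lambda}{y}&=\lambda(1-\ip{x}{y}),\\
\Funk(z',x_\lambda)&\ge0, & 1-\ip{x_\lambda}{y'}&\ge\lambda(1-\ip{x}{y'}).
\end{align*}
Evaluating $u'-u$ at $x_\lambda$, we find that $(1-\ip{x}{y'})/(1-\ip{x}{y})$ is
bounded above on $D$. So $y'\in E(y)$, and by symmetry $E(y)=E(y')$.

It follows that $\Funk(z,\cdot)-\Funk(z',\cdot)$ is bounded, and so
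$\Funk(z',x_\lambda)$ is bounded above. Letting $\lambda\to0$, we get
$1-\ip{z'}{\cdot}\le c(1-\ip{z}{\cdot})$ on $K$ for some $c$. Thus $z'\in E'(z)$,
and by symmetry $E'(z)=E'(z')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $h=r_z+f_g$ be a non-Busemann horofunction with $g\in\cG_z$ and
$m(g)\in\ri E$. By Lemma~\ref{lem:bounded}, $\dom g$ is contained in $E$ and meets
$\ri E$. By (W1), $g\notin\cA_E$. So Lemma~\ref{lem:key}, with $B=E$, gives the
required sequence.

Conversely, let $(z_n,y_n)\to(z,y)$ in $\cN$, with $y\in\ri E$ and
$\dim E(y_n)<\dim E$. By Lemma~\ref{lem:invariance}, $(z_n,I_{E(y_n)})\in\cG$.
Along a subsequence, $E(y_n)$ converges to a compact convex set $A_0$ containing
$y$, with $\dim A_0<\dim E$. We have $I_{A_0}\in\cG_z$. The set $A:=A_0\cap E$ is a
face of $A_0$, and so $I_A\in\cG_z$. By Lemmas~\ref{lem:thin}
and~\ref{lem:quotient} and (W1), the horofunction $r_z+f_{I_A}$ is not a Busemann
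point, and its image lies in $\{z\}\times\ri E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Continuity follows from that of $\Theta$. We have
\begin{equation}\label{eq:norm}
4+|z-y|^2=|z+y|^2+4(1-\ip{z}{y}).
\end{equation}
So $\Psi$ maps $D$ into the open ball and $X(\infty)$ into the sphere.

Apply Lemma~\ref{lem:potential} with $E=K$, so that $T=C$. For $v\in\R^N$, the
strictly convex function $\frac12|q|^2-\ip{(0,v)}{q}+\Phi(q)$ tends to $\infty$ as
$q$ leaves every compact subset of $C$. So the equation $q+\nabla\Phi(q)=(0,v)$
has exactly one solution. Write $q=\lambda\hat z$, with $z=\zeta(p)$.
By~\eqref{eq:zeta}, $g_q=g^p$, and so by~\eqref{eq:gradient}
\[
q+\nabla\Phi(q)=\lambda\hat z-\frac{\check y}{\lambda(1-\ip{z}{y})},
\qquad\text{where $(z,y)=\Theta(z)$.}
\]
The first coordinate vanishes exactly when $\lambda^{-2}=1-\ip{z}{y}$, and then
the vector equals $\lambda(0,z+y)$. Therefore
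\[
z\mapsto v:=\frac{z+y}{\sqrt{1-\ip{z}{y}}}
\]
is a bijection from $D$ to $\R^N$. By~\eqref{eq:norm},
$\Psi(z)=v/\sqrt{4+|v|^2}$. So $\Psi$ maps $D$ bijectively onto the open ball.
This restriction is a homeomorphism, since $\Psi$ is a closed map and $D$ is the
whole preimage of the open ball.

Now let $v$ be a unit vector. By Moreau's decomposition theorem~\cite{Mo}, there
is exactly one way to write $(0,v)=q-w$ with $q\in\cl C$, $w\in C^*$, and
$\ip{q}{w}=0$. The first coordinates of $q$ and $w$ are equal, say to $\lambda$,
and $\lambda>0$ because $v\ne0$. So such decompositions correspond to the
$(z,y)\in\cN$ and $\lambda>0$ with $v=\lambda(z+y)$. Hence
$(z,y)\mapsto(z+y)/|z+y|$ is a bijection from $\cN$ to the sphere. By
Theorem~\ref{thm:main}(i), $\Psi$ maps the Busemann points bijectively onto the
sphere.

It follows that $\Psi$ is injective exactly when (b) holds. Since $\Xbar$ is
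compact, (a) and (b) are equivalent. Theorem~\ref{thm:local} shows that (c)
implies (b). If (c) fails, there are points $y_n\to y$ in $\partial K$ with
$\dim E(y_n)<\dim E(y)$. Choose $z_n$ with $(z_n,y_n)\in\cN$ and pass to a
convergent subsequence. Theorem~\ref{thm:local} then shows that (b) fails.
\end{proof}

\section{Boundary of a normed space}

Give $\R^N$ the distance $d(x,p):=\sigma(p-x)$, so that $K$ is the dual ball. We
have $d(x,p)-d(0,p)=(g^p)^*(-x)$. As in~\cite{Wn}, this identifies the horofunction
compactification with the closure $\cG^0$ of $\{g^p\mid p\in\R^N\}$ in $\cC(K)$.
So $\cG^0$ is the union of $\cA_K$ and the sets $\cG_z$ with $z\in\partial D$. By
Lemma~\ref{lem:invariance}, it contains every $\cA_E$. Two elements $g$ and $g'$
are equivalent if and only if $g-c\le g'\le g+c$ for some constant $c$. In
particular, equivalent elements have the same domain.

Let $\nu$ be the standard Gaussian measure on $\R^N$, and put
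$\mu(g):=\int\nabla g^*\,d\nu$.

\begin{lemma}\label{lem:gauss}
The map $\mu\colon\cC(K)\to K$ is continuous, and it takes each $\cA_E$
bijectively onto $\ri E$.
\end{lemma}
\begin{proof}
Continuity is proved as it was for $m$. The second statement concerns only the
convex set $E$ and is unaffected by translation, so we may assume that
$0\in\ri E$. Let $L$ be the span of $E$, and let $\sigma_E$ be its support
function. The elements of $\cA_E$ are the $[I_E-p]$ with $p\in L$, and
\[
\mu([I_E-p])=\nabla\Lambda(p),\qquad\text{where}\quad
\Lambda(p):=\int\sigma_E(\xi+p)\,d\nu(\xi).
\]
Suppose that $\Lambda$ is affine on $[p-v,p+v]$ with $v\in L$. Then so is
$\sigma_E(\xi+\cdot)$ for every $\xi$. Taking $\xi=-p$ gives
$\sigma_E(v)+\sigma_E(-v)=0$, whence $v=0$. So $\Lambda$ is strictly convex on $L$,
and $\nabla\Lambda\colon L\to E$ is injective and continuous. Its image is
therefore open in $L$, and lies in $\ri E$. For $y\in\ri E$, the function
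$\Lambda-y\ge\sigma_E-y$ attains a minimum on $L$, and so $y$ is in the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Suppose that the skeletons are closed. Let $g\in\cG^0\setminus\cA_K$, and let $E$
be the smallest face containing $\dom g$. Then $\dom g$ meets $\ri E$, and
Lemma~\ref{lem:key} with $B=E$ forces $g\in\cA_E$. So $\cG^0$ is the union of the
$\cA_E$, and these are the equivalence classes. By Lemma~\ref{lem:gauss}, $\mu$ is
a homeomorphism of the required kind.

Conversely, let $H$ be such a homeomorphism. We assume that the $i$-skeleton is
closed for all $i<k$, and prove that the $k$-skeleton is closed. The set
\[
\cE:=\{g\in\cG^0\mid\dim\dom g\le k\}
\]
is closed, as one sees by taking recovery sequences at affinely independent
points. So it is enough to show that $H(\cE)$ is the $k$-skeleton.

If $g\notin\cE$, then the class of $g$ contains all the $[g-b]$, and hence a
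continuous injective image of $\R^{k+1}$. By invariance of domain, the
corresponding face has dimension greater than $k$.

Now let $g\in\cE$ and $B:=\cl\dom g$. Suppose that $g$ is not finite and affine on
$B$. By Lemma~\ref{lem:key} and the inductive hypothesis, some $y\in\ri B$ has
$\dim E(y)<\dim B$. This is impossible, since $B\subset E(y)$. So $g$ is finite and
affine on $B$, and the same is true of every element equivalent to $g$. The class
of $g$ is thus $\{[g-b]\mid b\in\R^N\}$, which is homeomorphic to $\R^{\dim B}$.
The corresponding face therefore has dimension at most $k$.
\end{proof}

\section{Examples}

By Lemma~\ref{lem:invariance}, each $\cG_z$ with $z\in\partial D$ is closed and
invariant under the maps $g\mapsto[\lambda g-b]$. We now show that, in codimension
at least two, every closed invariant set generated by continuous functions occurs.

Let $F\subset\R^k$ be a convex body with the origin in its interior, and let
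$\Omega$ be the interior of its polar. Let $\cP$ be a non-empty set of continuous
convex functions on $F$. Denote by $\cS$ the closure in $\cC(F)$ of
\[
\{[\lambda\phi-b]\mid\lambda>0,\ \phi\in\cP,\ b\in\R^k\}.
\]
For $\gamma\in\cC(F)$ and $x\in\Omega$, put
\[
j_\gamma(x):=\max_{t\in F}\frac{1-\ip{x}{t}}{1+\gamma(t)}.
\]
Let $\cJ:=\{j_\gamma\mid\gamma\in\cS\}$, with the topology of pointwise convergence.

\begin{proposition}\label{prop:realise}
For each $N\ge k+2$, there are $D\subset\R^N$ and $z_0\in\partial D$ such that
$K^{z_0}$ is a translate of $F$ and, under this identification, $\cG_{z_0}=\cS$.
Moreover, $\cS$ is a retract of $\cG^0$, and the set
$\{r_{z_0}+f_g\mid g\in\cG_{z_0}\}$ is a retract of $\Xbar$ homeomorphic to $\cJ$.
If $F=-F$ and the functions in $\cP$ are even, then $D$ may be taken centrally
symmetric.
\end{proposition}
\begin{proof}
Let $d:=N-k$ and fix $u_0\in S^{d-1}$. We need a continuous function
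$\Gamma\colon S^{d-1}\times F\to\R$ with the following properties.
\begin{enumerate}
\item[(1)] The functions $\Gamma(\cdot,t)$ are $C^2$, with uniformly small $C^2$
norm, and they vanish at $u_0$ together with their first derivatives.
\item[(2)] Each $\Gamma(u,\cdot)$ is a non-negative multiple of an element of
$\cP$.
\item[(3)] For each $\phi$ in a uniformly dense subset of $\cP$, there are
$u_n\to u_0$ and positive $c_n\to0$ with $\Gamma(u_n,\cdot)=c_n\phi$.
\end{enumerate}
To construct it, take a dense sequence $(\phi_i)$ in $\cP$ in which each term
recurs infinitely often. Take non-zero smooth functions $\chi_i\ge0$ whose
supports are disjoint, avoid $u_0$, and converge to $u_0$. If their $C^2$ norms
decrease fast enough, then $\Gamma(u,t):=\sum_i\chi_i(u)\phi_i(t)$ will do. In the
symmetric case, we keep the supports near $u_0$ and use $\chi_i(u)+\chi_i(-u)$
in place of $\chi_i(u)$. Define
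\[
K:=\{(t,v)\in F\times\R^d\mid\ip{u}{v}+\Gamma(u,t)\le1\text{ for all }u\in S^{d-1}\}.
\]
This is a convex body with the origin in its interior, and $K=-K$ in the symmetric
case. Let $D$ be the interior of its polar.

By (1), the function $H_t(w):=|w|\big(1-\Gamma(w/|w|,t)\big)$ is convex on $\R^d$.
So it is the support function of the slice of $K$ over $t$. At $u_0$ it has value
$1$ and gradient $u_0$. Hence $z_0:=(0,u_0)$ lies in $\partial D$, and
$K^{z_0}=F\times\{u_0\}$. We identify this face with $F$.

For $g\in\cC(K)$, define $\bar g\in\cC(F)$ by $\bar g(t):=\min_vg(t,v)$. Its
transform is $g^*(\cdot,0)$, so $g\mapsto\bar g$ is continuous. If
$\dom g\subset K^{z_0}$, then $\bar g=g$. For $p=(b,w)$, we have
\[
\overline{g^p}=\big[\,|w|\,\Gamma(w/|w|,\cdot)-b\,\big],
\]
which is to be read as $[-b]$ when $w=0$. By (2), $\bar g\in\cS$ for all
$g\in\cG^0$. In particular, $\cG_{z_0}\subset\cS$.

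Conversely, take $\phi$, $u_n$, and $c_n$ as in (3), and let $\lambda>0$ and
$b\in\R^k$. For $p_n:=(b,\lambda u_n/c_n)$, we have $\zeta(p_n)\to z_0$ and
$\overline{g^{p_n}}=[\lambda\phi-b]$. So any limit point of $(g^{p_n})$ lies in
$\cG_{z_0}$ and equals $[\lambda\phi-b]$. Since $\cG_{z_0}$ is closed, we conclude
that $\cG_{z_0}=\cS$. The map $g\mapsto\bar g$ retracts $\cG^0$ onto this set.

Finally, for $g\in\cC(K)$ and $x\in\Omega$ we have $(x,0)\in D$ and
$J_g(x,0)=j_{\bar g}(x)$. For $\gamma\in\cS$ and $(x,\xi)\in D$, we have
\[
J_\gamma(x,\xi)=(1-\ip{\xi}{u_0})\,j_\gamma\Big(\frac{x}{1-\ip{\xi}{u_0}}\Big).
\]
So $j_\gamma\mapsto r_{z_0}+f_\gamma$ is an embedding of $\cJ$, and $f_{\bar g}$
depends only on $f_g$. By Lemma~\ref{lem:quotient}, the map
$r_z+f_g\mapsto r_{z_0}+f_{\bar g}$ is well defined and continuous. It is the
required retraction.
\end{proof}

\begin{example}\label{ex:all}
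Let $\cP$ be the set of all continuous convex functions on $F$. Every element of
$\cC(F)$ is an increasing limit of such functions, so $\cS=\cC(F)$. Thus
$r_{z_0}+f_g$ is a horofunction for \emph{every} $g\in\cC(K^{z_0})$. Here
$K^{z_0}$ can be any convex body of dimension between $1$ and $N-2$, which is the
full range allowed by Theorem~\ref{thm:local}.
\end{example}

\begin{example}\label{ex:noninj}
Let $F=[-1,1]$ and let $\cP$ consist of the function $|t|$. Then $\cS$ contains
both $|t|$ and $I_{\{0\}}$, and $j_\gamma\equiv1$ for each of them. So two
different horofunctions of the normed space give a single horofunction of the
Hilbert geometry. In particular, the convergence of $f_{g_n}$ does not imply that
of $g_n$. Note also that $I_{\{0\}}$ is not equivalent to an element of any
$\cA_E$, so Theorem~\ref{thm:main}(ii) has no analogue for normed spaces.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:wild}(i)]
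Embed $Y$ in the Hilbert cube $[0,1]^{\mathbb N}$. Take $F=[-1,1]$ and
$\cP=\{\phi_a\mid a\in Y\}$, where
\[
\phi_a(t):=t^2+\sum_{i\ge1}a_i8^{-i}t^{2i+2}.
\]
These functions are even and are analytic near $F$. They satisfy $\phi_a''\ge2$
and $\phi_a''(0)=2$. By Proposition~\ref{prop:realise}, it suffices to show that
$\cS$ is homeomorphic to $\Sigma^2Y$ and that $\gamma\mapsto j_\gamma$ is injective
on $\cS$.

For $(a,\lambda,\tau)\in Y\times[0,\infty]\times[-1,1]$, define
$\gamma_{a,\lambda,\tau}:=I_{\{\tau\}}$ if $\lambda=\infty$ or $\tau=\pm1$.
Otherwise, define $\gamma_{a,\lambda,\tau}:=[\psi]$, where
\[
\psi(t):=\lambda\big(\phi_a(t)-\phi_a(\tau)-\phi_a'(\tau)(t-\tau)\big)
-\frac{\tau}{1-\tau^2}(t-\tau).
\]
Since $\psi(\tau)=0$, we have
\[
\gamma_{a,\lambda,\tau}(t)\ge\lambda(t-\tau)^2-\frac{\tau}{1-\tau^2}(t-\tau).
\]
Suppose that the parameters converge to a point $(a',\lambda',\tau')$ with
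$\lambda'=\infty$ or $\tau'=\pm1$. By this bound, every limit point of the
functions is infinite away from $\tau'$, and so equals $I_{\{\tau'\}}$. Continuity
at the other points is clear.

For finite $\lambda$, the map $\tau\mapsto\lambda\phi_a'(\tau)+\tau/(1-\tau^2)$ is a
bijection from $(-1,1)$ to $\R$. So the image of our parameterisation is $\cS$.
When $\lambda$ is finite and $|\tau|<1$, the second derivative $\lambda\phi_a''$
determines $\lambda$, and it determines $a$ if $\lambda>0$. The function then
determines $\tau$. So the only identifications made are the collapse of $Y$ when
$\lambda\in\{0,\infty\}$ and the collapse of $Y\times[0,\infty]$ when $\tau=\pm1$.
Thus $\cS$ is homeomorphic to $\Sigma^2Y$.

For $\gamma\in\cS$, put $G:=1+\gamma$ and
\[
G^\flat(t):=\sup_{|x|<1}\frac{1-xt}{j_\gamma(x)}.
\]
The function $G^\flat$ is convex, depends only on $j_\gamma$, and satisfies
$1\le G^\flat\le G$. If $G$ has a tangent line at $t$ that is positive on $F$, then
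this line is a positive multiple of $1-x(\cdot)$ with $|x|<1$. It follows that
$G^\flat(t)=G(t)$. There are three cases.
\begin{itemize}
\item If $\gamma$ is finite and affine, then $G^\flat=G$.
\item If $\gamma=I_{\{\tau\}}$, then $G^\flat=G$ when $\tau=\pm1$, and otherwise
$G^\flat(t)=\max\big(\frac{1-t}{1-\tau},\frac{1+t}{1+\tau}\big)$.
\item If $\gamma$ is finite and strictly convex, then the tangent line at its
minimiser $t_0$ is at least $1$ on $F$. So $G^\flat=G$ on a neighbourhood of $t_0$
in $F$. Hence $t_0$ is the unique minimiser of $G^\flat$, and $G^\flat$ determines
$G$ by analyticity.
\end{itemize}
The three cases give different kinds of function $G^\flat$, and in each case
$G^\flat$ determines $\gamma$. This proves injectivity.

When $Y$ has two points, we may take $\cP=\{t^2,\ t^2+t^4/8\}$. In the proof of
Proposition~\ref{prop:realise}, we may then use $u_0=(0,\dots,0,1)$ and
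\[
\Gamma(u,t):=\epsilon\max(u_1u_d,0)^3\,t^2+\epsilon\max(-u_1u_d,0)^3\,(t^2+t^4/8),
\]
where $u_1,\dots,u_d$ are the coordinates of $u$ and $\epsilon>0$ is small. This
makes $D$ semi-algebraic and centrally symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}(ii)]
Put $k:=n+1$ and regard $Z$ as a subset of $\R^n\times\{0\}\subset\R^k$. By the
Hahn--Mazurkiewicz theorem, there is a continuous surjection $c\colon[0,1]\to Z$.
Let $v_0,\dots,v_k$ be the vertices of a simplex with the origin in its interior,
chosen so that their last coordinates are distinct and non-zero. For $a\in[0,1]$,
set
\[
v_i(a):=c(a)+v_i+(0,\dots,0,\eta a).
\]
We take $\eta>0$ so small that two conditions hold. First, the last coordinate of
$v_i(a)$ is non-zero and determines both $i$ and $a$. Second, the simplex spanned
by the $v_i(a)$ contains a ball of a fixed radius $\rho$ about $c(a)$.

Let $F$ be a simplex, with vertices $w_0,\dots,w_k$, whose interior contains the
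origin and all the $v_i(a)$. Let $W_a$ be the set consisting of $c(a)$, the
$v_i(a)$, and the $w_i$. Choose $\epsilon>0$ so that
\[
\kappa:=1-(1+\epsilon)(1-\rho/\diam F)>0.
\]
Let $\phi_a$ be the largest convex function on $F$ that is at most $0$ at the
$w_i$, at most $-1$ at the $v_i(a)$, and at most $-1-\epsilon$ at $c(a)$. It
vanishes at the $w_i$, and it attains its minimum $-1-\epsilon$ only at $c(a)$. At
the point of the segment $[c(a),w_i]$ at distance $\rho$ from $c(a)$, we have
$\phi_a\le-1$. Therefore:
\begin{equation}\label{eq:bend}
\text{somewhere on $[c(a),w_i]$, the function $\phi_a$ lies at least $\kappa$ below its chord.}
\end{equation}
Take $\cP:=\{\phi_a\mid a\in[0,1]\}$. By Proposition~\ref{prop:realise}, it suffices
to retract $\cJ$ onto a copy of $Z$.

Let $Q$ be the closure in $[0,1]\times\cJ$ of the set of pairs
$(a,j_{[\lambda\phi_a-b]})$. It is compact and projects onto $\cJ$. Let
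$(a,j)\in Q$ be the limit of pairs $(a_l,j_l)$ with parameters $\lambda_l$ and
$b_l$, and put $G_l:=1+[\lambda_l\phi_{a_l}-b_l]$. Since $G_l$ is the convex
envelope of its values on $W_{a_l}$, the maximum defining $j_l(x)$ is attained on
$W_{a_l}$. Passing to a subsequence along which the values of $1/G_l$ at these
points converge, we get
\[
j(x)=\max_{t\in W_a}s_t(1-\ip{x}{t}),\qquad\text{with $s_t\in[0,1]$.}
\]
Call a point $t$ \emph{active} if $j$ is a multiple of $1-\ip{\cdot}{t}$ on a
non-empty open subset of $\Omega$. This notion depends only on $j$. The active
points lie in $W_a$, and $j$ is the maximum of their terms.

Let $Q_0$ be the set of $(a,j)\in Q$ for which $j$ has the form
$\max_is_i(1-\ip{\cdot}{w_i})$ with $s_i\in[0,1]$. Let $Q_1$ be the set of
$(a,j)\in Q$ with $j=1-\ip{\cdot}{c(a)}$. These sets are closed and disjoint.

We claim that if $(a,j)\notin Q_0\cup Q_1$, then some $v_i(a)$ is active. Suppose
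not. Then the active points are $c(a)$ and at least one vertex of $F$. Since
$\Omega$ is connected, there is $x\in\Omega$ at which the terms of $c(a)$ and of an
active vertex $w$ both equal $j(x)$. The function
$G_l-(1-\ip{x}{\cdot})/j_l(x)$ is non-negative on $F$, and its values at $c(a_l)$
and at $w$ tend to zero. By~\eqref{eq:bend}, $\lambda_l\to0$. So $G_l$ differs from
an affine function by a quantity tending uniformly to zero.

Write $c(a)=\sum_i\alpha_iw_i$ as a convex combination; all the $\alpha_i$ are
positive. In the limit we obtain $1/s_{c(a)}=\sum_i\alpha_i/s_{w_i}$. It follows
that
\[
s_{c(a)}(1-\ip{\cdot}{c(a)})\le\max_is_{w_i}(1-\ip{\cdot}{w_i})\qquad\text{on $\Omega$.}
\]
Hence $(a,j)\in Q_0$, a contradiction. The claim is proved.

Choose a continuous $\theta\colon Q\to[0,1]$ equal to $0$ on $Q_0$ and to $1$ on
$Q_1$, and put
\[
R(a,j):=c\big(\theta(a,j)\,a\big).
\]
Suppose that $(a,j)$ and $(a',j)$ both lie in $Q$. If the first is in $Q_0$, then
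so is the second, and $R$ equals $c(0)$ at both. If the first is in $Q_1$, then
$c(a)$ is active and so lies in $W_{a'}$. This forces $c(a)=c(a')$, and $R$ equals
$c(a)$ at both. In the remaining case, some $v_i(a)$ lies in $W_{a'}$ by the claim,
and so $a=a'$. Thus $R$ descends to a continuous map $\cJ\to Z$.

Letting $\lambda\to\infty$ with $b=0$ shows that $(a,1-\ip{\cdot}{c(a)})\in Q_1$ for
every $a$. So $t\mapsto1-\ip{\cdot}{t}$ embeds $Z$ in $\cJ$, and $R$ is a left
inverse of this embedding.
\end{proof}

\end{document}
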